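\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}

\begin{document}

\title{An Entangled-Pair Microscope at the Exact Damage Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangled photon pairs have raised the signal to noise ratio (SNR) of a differential interference contrast microscope by a factor of 1.35 over the standard quantum limit. Later work found the largest gain that a lossy sample permits, in the limit of many photons and for a nearly known phase. Here we solve the problem exactly at finite damage. We prove that every microscope that lets each pixel of a thin sample absorb at most $L$ photons can be simulated from $L$ copies of one simple state per pixel. We then show that time-entangled photon pairs prepare these copies, to any accuracy, at a cost of exactly one absorbed photon each. A single two-photon microscope is therefore optimal for every imaging task. For arbitrary unknown phases and a small loss $\epsilon$ per pass, its SNR for a phase step $\Delta\phi$ is $\sqrt{2(L-2)}\,\Delta\phi/\epsilon$. In estimating the phase of a pixel it strictly outperforms all single-photon schemes, including those with multiple passes and feedback, for every $L\ge2$.
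\end{abstract}

\maketitle

Quantum correlations allow an optical phase to be measured more precisely than the standard quantum limit (SQL) of independent photons \cite{GLM}. Loss restricts this advantage. If on average $\bar n$ photons strike a sample of transmittance $\eta=1-\epsilon$, the Fisher information for its phase is at most $4\eta\bar n/\epsilon$ \cite{KD,Knysh,Escher}. Since $L=\epsilon\bar n$ photons are absorbed, this is $4\eta L/\epsilon^2$.

Microscopy of fragile specimens is the natural place to use such an advantage. Ono, Okamoto and Takeuchi illuminated a differential interference contrast microscope (DIM) with two-photon NOON states and obtained a signal to noise ratio (SNR) $1.35\pm0.12$ times the SQL \cite{Ono}. Their theory gives a factor $\sqrt N$ for $N$ photons without loss. Microscopes using three-photon states \cite{Israel}, squeezed light \cite{Casacio} and repeated passes \cite{Juffmann} followed. In terms of the Fisher information limit above, NOON states reach a fraction $1/e$ at weak loss and uniform multi-pass schemes reach $0.648$ \cite{Birchall,KK,Wild}. Strongly squeezed light \cite{Birchall} and the unentangled chain interferometer of Koppell and Kasevich \cite{KK} approach the limit itself. These optima presuppose a nearly known phase, or enough photons to find it first. Ref.~\cite{KK} explicitly leaves open whether quantum probes do better for strong phase objects and few photons.

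In this work, we determine everything that can be learned about a thin sample when each pixel may absorb at most $L$ photons, and we describe a microscope that learns it using only entangled pairs. This gives the exact maximum SNR of a DIM for every $L$ and $\eta$, over all probe states, numbers of passes, memories and feedback rules. It also answers the question of Ref.~\cite{KK} in the affirmative for such a budget. The work is theoretical and assumes ideal apparatus. Derivations are given in the Appendix.

We model the sample as $d$ pixels with unknown amplitude transmissions $t_j=\sqrt{\eta_j}\,e^{i\theta_j}$, where $|t_j|<1$. Dropping the pixel index and writing $r=\sqrt\epsilon$, each optical mode that crosses a pixel undergoes the pure-loss channel
\begin{equation}
K_l|N\rangle=\binom{N}{l}^{1/2}t^{N-l}r^l\,|N-l\rangle ,
\label{kraus}
\end{equation}
where $l$ is the number of photons absorbed. A \emph{microscope} is any sequence of such passes, separated by arbitrary sample-independent quantum operations, that stops with probability one. It may even be told $l$ after each pass. It has \emph{budget} $L$ if, for every admissible sample, no pixel ever absorbs more than $L$ photons in total.

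The central object is the state
\begin{equation}
|t\rangle=r\sum_{k=0}^{\infty}t^k|k\rangle
\label{state}
\end{equation}
of a register with basis $|k\rangle$. Our first result is that one absorbed photon is worth at most one copy of this state.

\emph{Result 1. The output of any microscope with budget $L$ is obtained exactly by applying a sample-independent quantum operation to $\bigotimes_j|t_j\rangle^{\otimes L}$. Without a budget, the output is obtained by drawing copies on demand, at most one more per pixel than the number of photons absorbed there.}

The reason is that the register can stand in for the pixel. When a photon arrives, we ask whether $k=0$. If so, which happens with amplitude $r$, we destroy the photon and the copy is used up. If not, we lower $k$ by one and let the photon pass. This multiplies the amplitude by $t$ and restores the register to $|t\rangle$. A copy thus serves any number of passes and is consumed only by an absorption.

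We now propose a microscope that runs this exchange in reverse. A source emits a signal and an idler photon entangled over $M$ time bins,
\begin{equation}
\frac1{\sqrt M}\sum_{s=1}^M|s\rangle_{\rm sig}|s\rangle_{\rm id}.
\end{equation}
The idler is stored. The signal meets a ring that contains the pixel, through a coupler of amplitude reflectivity $\rho$ close to one. The round-trip time equals the bin spacing. After each round trip, a nondestructive check asks only whether the signal photon still exists somewhere in the apparatus. If it survives all $M$ steps, the pair is discarded and a new one is sent, and no damage has been done. If it is first found missing at step $u$, it has made $k=u-s$ complete round trips. The sample cannot know $s$, so the idler is left in a coherent superposition of all $k$, with amplitudes proportional to $(\rho t)^k$.

\emph{Result 2. This procedure causes exactly one absorption and leaves the idler in $|t\rangle$ with infidelity at most}
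\begin{equation}
\frac{(1-\rho)^2}{\epsilon^2}+\frac{2}{M\epsilon}.
\label{infid}
\end{equation}

Repeating it $L$ times per pixel prepares $\bigotimes_j|t_j\rangle^{\otimes L}$ to any accuracy within budget $L$. The illumination needs no knowledge of the phases or of the task, and only a lower bound on $\epsilon$. By Result 1, some measurement of the stored idlers then reproduces any other microscope with the same budget. A microscope with no strict budget, such as one using laser or squeezed light, is reproduced with at most one extra absorption per pixel. Larger entangled probe states are therefore never needed.

We next calculate the SNR. Consider a phase object with a common known $\eta$ and independent, uniformly distributed phases. The noise of an estimate $\hat\varphi$ of a phase $\varphi$ is measured by the Holevo variance \cite{Holevo}
\begin{equation}
\sigma^2=S^{-2}-1,\qquad S=\big|\langle e^{i(\hat\varphi-\varphi)}\rangle\big| ,
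\end{equation}
which reduces to the ordinary variance for narrow error distributions. A DIM estimates the difference between the phases of two pixels, and its SNR for a step $\Delta\phi$ is $\Delta\phi/\sigma$. Unlike in Ref.~\cite{Ono}, no bias phase can be tuned in advance. Define
\begin{equation}
p_n=\binom{n+L-1}{n}\epsilon^L\eta^n,\qquad v=\sum_{n\ge0}\sqrt{p_np_{n+1}} .
\label{pv}
\end{equation}

\emph{Result 3. Over all microscopes with budget $L$, the infimum of $\sigma^2$ for the phase of one pixel is $v^{-2}-1$, and the supremum of the SNR of a DIM is}
\begin{equation}
\mathrm{SNR}_{\max}=\frac{\Delta\phi}{\sqrt{v^{-4}-1}} .
\label{snr}
\end{equation}
\emph{The pair microscope approaches these values for all pixels and all pairs of pixels at once, whatever the true phases are. For $L\ge3$ and $\epsilon\to0$,}
\begin{equation}
\mathrm{SNR}_{\max}\sim\frac{\sqrt{2(L-2)}}{\epsilon}\,\Delta\phi .
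\label{weak}
\end{equation}

The two pixels receive $2L/\epsilon$ photons on average, counting every pass. The gain over the lossless SQL for that photon number, which is the benchmark of Ref.~\cite{Ono}, is therefore $\sqrt{(1-2/L)/\epsilon}$ at weak loss. For example, $\epsilon=0.02$ and $L=9$ correspond to 900 photons, close to the 920 per position used in Ref.~\cite{Ono}. Equation (\ref{weak}) then gives a gain of about 6.2. At the same loss, ideal NOON states with a tuned bias give $\sqrt{N\eta^N}$. This is 1.39 for $N=2$ and at most 4.3 for any $N$.

To compare with the best later schemes, we use the setting of Ref.~\cite{KK}, namely one pixel measured against a lossless reference. We express the noise as an effective number of absorbed photons,
\begin{equation}
L_{\rm eff}=\frac{\epsilon^2}{4\eta\sigma^2}.
\end{equation}
The Fisher information limit says only that $L_{\rm eff}\le L$. The pair microscope has $L_{\rm eff}\to L-2$ as $\epsilon\to0$ with $L\ge3$, and $L_{\rm eff}=L-O(1)$ as $L\to\infty$ at any fixed $\eta$.

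\emph{Result 4. (a) Let classical light pass through any fixed passive network, with at most $L$ photons absorbed on average. Then}
\begin{equation}
L_{\rm eff}\le0.648\,L\,\frac{\epsilon^2}{\eta\ln^2\eta}\;\xrightarrow[\epsilon\to0]{}\;0.648\,L .
\label{classical}
\end{equation}
\emph{(b) Let any quantum state, entangled with any ancilla, cross the pixel once, with at most $L$ photons absorbed on average. Then}
\begin{equation}
\limsup_{\epsilon\to0}L_{\rm eff}\le\frac{L}{1+2/\sqrt L}.
\label{single}
\end{equation}
\emph{(c) Let a microscope with budget $L$ use one photon at a time, with any number of modes and passes, and with arbitrary classical feedback between photons. For every $L\ge2$ and $0<\eta<1$, its $\sigma^2$ exceeds $v^{-2}-1$ by a positive amount that depends only on $L$ and $\eta$. There is also an absolute constant $c>0$ such that, for $\eta\ge1/2$,}
\begin{equation}
L_{\rm eff}\le L-c\ln L .
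\label{log}
\end{equation}

Case (a) includes a laser-driven chain interferometer when the phase is unknown. Case (b) includes NOON, squeezed and loss-optimized states with arbitrary detection. Case (c) includes the single-photon chain interferometer with adaptive tuning. Each of these classes wastes a number of absorbed photons that grows without bound in $L$, whereas the pair microscope wastes a bounded number. At weak loss it beats (a) for all $L\ge6$ and (b) for all $L\ge5$. For $L=16$ it has $L_{\rm eff}=14$, against at most 10.4 for (a) and 10.7 for (b). The gap that we prove in (c) is small, and we have not evaluated $c$. The leading term $L$ is not improved, since no microscope can improve it.

Results 1 and 2 settle other tasks in the same way. Identifying a sample from any library of complex images is equivalent to discriminating pure states with the overlaps $\prod_j\langle t_j|t_j'\rangle^L$, where $\langle t|t'\rangle=rr'/(1-t^*t')$. Take a binary relief, like the sample of Ref.~\cite{Ono}, with two known and equally likely levels. The Helstrom formula \cite{Helstrom} gives the least possible error per pixel,
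\begin{equation}
\frac12-\frac12\sqrt{1-\left[1+\frac{4\eta\sin^2(\Delta\phi/2)}{\epsilon^2}\right]^{-L}} .
\end{equation}

We note several antecedents. The quantity $|\langle t|t'\rangle|$ occurs in the bound of Mitchison and Massar on telling two transparencies apart without absorption \cite{MM}. They asked what happens with more levels and more absorptions, and with Pironio they bounded the mean damage for two levels \cite{MMP}. Equation (\ref{state}) has the form of a coherent phase state \cite{SS}. Simulating a channel from a program state is a standard route to metrological bounds \cite{NC,DM}, but there a copy is spent on every use. A returned auxiliary state, spread over time by a clock, underlies the query algorithms of Belovs and Yolcu \cite{BY}. Stopping at the $L$th absorption is a coherent form of inverse binomial sampling \cite{Haldane}, and a cavity has been used to shape the partner of a heralding photon \cite{Sri}. The constant in Eq.~(\ref{classical}) was known for uniform multi-pass schemes \cite{Birchall,Wild}. A correction of the order in Eq.~(\ref{single}) was found for optimal $N$-photon states \cite{Knysh}. To our knowledge, the equivalence of Results 1 and 2, the exact limit (\ref{snr}) and Result 4(c) are new.

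In conclusion, absorbing $L$ photons in a pixel is equivalent to receiving $L$ copies of $|t\rangle$, and entangled pairs collect these copies in full. This fixes the highest SNR of a DIM at any damage budget. The scheme is demanding. It requires a static sample, a stable ring, idler storage for $M\gg1/\epsilon$ round trips, nondestructive photon detection \cite{Niemietz} and a joint measurement of $L$ idlers. A round-trip transmittance $\eta_0$ of the optics replaces $t$ by $\sqrt{\eta_0}\,t$, with all lost photons counted in $L$. Noisy memories and thick, mode-mixing samples remain to be studied.

\appendix
\section{APPENDIX}

\emph{Simulation of the sample (Result 1).}---Different modes can be treated one after another, so consider one mode. We keep one copy of $|t\rangle$ in use per pixel. Let $N$ be the photon number of the mode, which is not measured. Let $k_1,\dots,k_i$ be the values of the copies set aside so far in this pass, and put $m=N-i-k_1-\dots-k_i$.

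Make the two-outcome projective measurement that asks whether the current copy has $k\ge m$. If the answer is no, set the copy aside, take a new one and repeat. If it is yes, subtract $m$ from $k$ and stop. The last step maps $|t\rangle$ to $t^m|t\rangle$. After $l$ negative answers and a positive one, $|N\rangle$ has therefore become
\begin{equation}
r^lt^{N-l}\,|N\rangle\otimes\!\!\sum_{k_1+\dots+k_l\le N-l}\!\!|k_1,\dots,k_l\rangle\otimes|t\rangle .
\end{equation}
The sum has $\binom Nl$ terms and does not depend on $t$. A unitary controlled by $N$ maps it to $\binom Nl^{1/2}|0,\dots,0\rangle$. Lowering $N$ by $l$ now gives exactly $K_l$ of Eq.~(\ref{kraus}). We have used up $l$ copies, and the current copy is intact and unentangled.

Replacing every pass in this way reproduces the output of the microscope jointly with its record of absorptions. This proves the second statement. Under budget $L$, suppose that $L$ copies have been used up. Every later test must have $m=0$, because otherwise a further absorption would have nonzero probability. A test with $m=0$ does not act on the register. Copy $L+1$ can thus be replaced by a fixed state, which proves the first statement.

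\emph{Preparation of a copy (Result 2).}---At step $u=1,\dots,M$, the coupler replaces the ring amplitude $a$ by $\rho a+\sqrt{1-\rho^2}\,a_u$, where $a_u$ is the amplitude of input bin $u$. The ring mode then crosses the pixel. After step $M$ the ring is emptied without crossing it. Absorption at step $u$ leaves the unnormalized idler state
\begin{equation}
r\sqrt{\frac{1-\rho^2}{M}}\;\sum_{s=1}^u(\rho t)^{u-s}|s\rangle .
\end{equation}
Its squared norm $P_u$ is positive, so repeated attempts end with probability one, after exactly one absorption. We relabel $k=u-s$. The fidelity of the normalized state with $|t\rangle$ is
\begin{equation}
\frac{\epsilon(1-\rho^2\eta)}{(1-\rho\eta)^2}\,\frac{[1-(\rho\eta)^u]^2}{1-(\rho^2\eta)^u}
\ge1-\frac{(1-\rho)^2}{\epsilon^2}-2\eta^u ,
\end{equation}
where we used $(1-\rho\eta)^2-\epsilon(1-\rho^2\eta)=\eta(1-\rho)^2$. Since $P_u$ is nondecreasing in $u$, the mean of $\eta^u$ given an absorption is at most $M^{-1}\sum_u\eta^u\le1/(M\epsilon)$. This gives Eq.~(\ref{infid}).

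If $\delta$ bounds the infidelity at every pixel, all $dL$ copies together have trace-distance error at most $\sqrt{dL\delta}$. Later processing cannot increase this error. For a microscope without a budget, apply the same estimate to the first $B$ copies per pixel, with $B$ so large that more are rarely needed.

\emph{The exact SNR (Result 3).}---Let $|n;L\rangle$ be the normalized uniform superposition of the $C_n=\binom{n+L-1}{n}$ basis states with $k_1+\dots+k_L=n$. Then
\begin{equation}
|t\rangle^{\otimes L}=\sum_n\sqrt{p_n}\,e^{in\theta}|n;L\rangle .
\end{equation}
By Result 1, any estimate $\hat\varphi$ comes from a measurement $\Pi(d\hat\varphi)$ on such states. The operator $Z=\int e^{i\hat\varphi}\,\Pi(d\hat\varphi)$ has norm at most one. We fix the phases of any pixels not being estimated. For $\varphi=\theta$, averaging over $\theta$ gives
\begin{equation}
S=\Big|\sum_n\sqrt{p_np_{n+1}}\,\langle n;L|Z|n+1;L\rangle\Big|\le v .
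\end{equation}
For $\varphi=\theta_2-\theta_1$, only the elements $\langle m+1,n|Z|m,n+1\rangle$ survive the average. Their weights are $\sqrt{p_mp_{m+1}p_np_{n+1}}$, so $S\le v^2$.

Now apply to each pixel the canonical phase measurement \cite{Holevo}, with vectors $(2\pi)^{-1/2}\sum_ne^{in\hat\theta}|n;L\rangle$. The errors are independent, their distribution does not depend on the true phases, and $\langle e^{i(\hat\theta-\theta)}\rangle=v$. Both bounds are attained, which proves Eq.~(\ref{snr}).

For the limits, put $Y_n=p_{n+1}/p_n=\eta(n+L)/(n+1)$, so that
\begin{equation}
2(1-v)=\epsilon^L+\sum_np_n\big(\sqrt{Y_n}-1\big)^2 .
\label{hell}
\end{equation}
Let $x=\epsilon(n+1)$. Then $(Y_n-1)/\epsilon=\eta(L-1)/x-1$. As $\epsilon\to0$, $p_n/\epsilon$ tends to $x^{L-1}e^{-x}/(L-1)!$, and it is always at most $x^{L-1}e^{1-x}$. For $L\ge3$, dominated convergence gives
\begin{eqnarray}
\frac{2(1-v)}{\epsilon^2}&\to&\frac14\int_0^\infty\!\Big(\frac{L-1}x-1\Big)^2\frac{x^{L-1}e^{-x}}{(L-1)!}\,dx\nonumber\\
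&=&\frac1{4(L-2)} .
\end{eqnarray}
This yields Eq.~(\ref{weak}) and $L_{\rm eff}\to L-2$.

For fixed $\eta$, let $w=n/L-\eta/\epsilon$, a centered mean of $L$ independent geometric variables. It has $\langle w^2\rangle=\eta/(\epsilon^2L)$, while $\langle w^3\rangle$ and $\langle w^4\rangle$ are $O(L^{-2})$. The event $|w|>\eta/(2\epsilon)$ is exponentially unlikely, and $Y_n\le L$. Off this event, $\sqrt{Y_n}-1$ is a smooth function of $(w,1/L)$ that vanishes at the origin, with slope $-\epsilon^2/(2\eta)$ in $w$. Expanding its square to third order in Eq.~(\ref{hell}) gives $2(1-v)=\epsilon^2/(4\eta L)+O(L^{-2})$. Hence $L_{\rm eff}=L-O(1)$.

\emph{Classical light (Result 4a).}---We use a circular form of the van Trees inequality \cite{GL}. Offset the estimate so that $S=\langle\cos(\hat\theta-\theta)\rangle$, and let $P$ be the likelihood of the data. Integration by parts gives $S=\langle\sin(\hat\theta-\theta)\,\partial_\theta\ln P\rangle$. By the Cauchy--Schwarz inequality, $S^2\le(1-S^2)\bar F$, where $\bar F$ is the Fisher information averaged over $\theta$. Thus
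\begin{equation}
\sigma^2\ge1/\bar F .
\label{vt}
\end{equation}

A coherent input leaves a fixed passive network as a coherent state with amplitude vector $\mathbf f(t)=\sum_m\mathbf f_mt^m$. We include in $\mathbf f$ all light lost outside the pixel. Energy conservation at $|t|=1$ shows that the input photon number is $\sum_m\|\mathbf f_m\|^2$. The mean number absorbed, averaged over $\theta$, is then $\sum_m\|\mathbf f_m\|^2(1-\eta^m)\le L$. The Fisher information is at most $4\|\partial_\theta\mathbf f\|^2$, so
\begin{equation}
\bar F\le4\sum_mm^2\eta^m\|\mathbf f_m\|^2\le\frac{4L}{\ln^2\eta}\,\max_{x>0}\frac{x^2}{e^x-1}.
\end{equation}
The maximum is below $0.648$. Mixtures of coherent states follow by convexity, and Eq.~(\ref{classical}) results.

\emph{A single pass (Result 4b).}---Let $P(N,l)$ be the probability that $N$ photons arrive and $l$ are absorbed, with $P(-1,l)=0$. Given $N$, $l$ has mean $x=\epsilon N$ and variance $\eta x$. The purified output is $\sum e^{i(N-l)\theta}\sqrt{P(N,l)}\,|\Phi_{Nl}\rangle$, where the unit vectors $|\Phi_{Nl}\rangle$ are independent of $\theta$ and have $l$ photons in the environment. Since $Z$ does not act on the environment, $S\le\sum\sqrt{P(N,l)P(N-1,l)}$, as in Ref.~\cite{KD}. Hence
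\begin{equation}
\sigma^2\ge2(1-S)\ge\sum_{N,l}\Big(\sqrt{P(N,l)}-\sqrt{P(N-1,l)}\Big)^2 .
\end{equation}
For real $a,b,g$, expanding $[2(a-b)/\epsilon+g(a+b)/2]^2\ge0$ shows that
\[
\frac{4(a-b)^2}{\epsilon^2}\ge-\frac{2g(a^2-b^2)}{\epsilon}-\frac{g^2(a^2+b^2)}{2}.
\]
We apply this to each term with $g=g(N,l)$ and write $g_+=g(N+1,l)$:
\begin{equation}
\frac{4\sigma^2}{\epsilon^2}\ge\Big\langle\frac{2(g_+-g)}{\epsilon}-\frac{g^2+g_+^2}{2}\Big\rangle .
\end{equation}
Fix $\delta>0$, put $y=x+\delta$, and choose
\[
g=\frac{x-l}{y}+h(y),\qquad h(y)=\frac{\sqrt y}{L}-\frac1{\sqrt y}.
\]
Given $N$, the first term has mean $2/y+2h'+O(\epsilon)$. The means of $g^2$ and $g_+^2$ are at most $1/y+h^2+O(\epsilon)$. The errors are uniform in $N$, because $1/y$, $h''$, $hh'$ and $h/y$ are bounded for $y\ge\delta$. Therefore $4\sigma^2/\epsilon^2\ge\langle W(y)\rangle-O(\epsilon)$, where
\begin{equation}
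W=\frac1y+2h'-h^2=\frac2L-\frac y{L^2}+\frac1{L\sqrt y}+\frac1{y^{3/2}} .
\end{equation}
This function is convex and decreasing, and $\langle y\rangle\le L+\delta$, so $\langle W\rangle\ge W(L+\delta)$. Letting $\epsilon\to0$ and then $\delta\to0$ gives $W(L)=1/L+2/L^{3/2}$, which is Eq.~(\ref{single}).

\emph{Single photons: strict gap (Result 4c).}---After each absorption, a single-photon microscope holds only classical data. Its simulation therefore measures the $L$ copies one after another, with only classical data passed between them. We may refine each measurement to rank one, since the extra data can be ignored. Sums over outcomes stand for integrals where necessary.

Let $\alpha$ be the outcome on the first $L-1$ copies, with amplitude $r^{L-1}\sum_kg_kt^k$. Let $\beta$ be the outcome on the last copy, with amplitude $r\sum_kf_kt^k$. For each $\alpha$, completeness gives $\sum_\beta f_kf_{k'}^*=\delta_{kk'}$. The numbers
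\[
b_n=\langle\alpha\beta|n;L\rangle=C_n^{-1/2}\sum_kg_{n-k}f_k
\]
satisfy $\sum_{\alpha\beta}|b_n|^2=1$. In particular, $\sum_\alpha|g_0|^2=1$. With the estimate offset as before, $S=\sum_{\alpha\beta}\sum_n\sqrt{p_np_{n+1}}\,e^{i\hat\theta}b_{n+1}b_n^*$. Hence
\begin{equation}
v-S=\frac12\sum_n\sqrt{p_np_{n+1}}\,D_n^2 ,
\label{gap}
\end{equation}
where $D_n^2=\sum_{\alpha\beta}|e^{i\hat\theta}b_{n+1}-b_n|^2$. For each $\alpha$, define
\[
B_{nm}=\sum_\beta b_nb_m^*=\frac{1}{\sqrt{C_nC_m}}\sum_{k\le\min(n,m)}g_{n-k}\,g_{m-k}^* .
\]
The Cauchy--Schwarz inequality gives $\sum_\alpha|B_{n+1,m+1}-B_{nm}|\le D_n+D_m$. So the quantity
\[
\Gamma=|B_{11}-B_{00}|+|B_{22}-B_{11}|+|B_{21}-B_{10}|
\]
obeys $\sum_\alpha\Gamma\le3(D_0+D_1)$.

Suppose that $\Gamma=0$ and $(g_0,g_1,g_2)\ne0$. The first two terms give $|g_1|^2=(L-1)|g_0|^2$ and $|g_2|^2=(C_2-L)|g_0|^2$, so $g_0g_1\ne0$ for $L\ge2$. The third then gives $|g_2|=(\sqrt{C_2}-1)|g_0|$. Together these require $2\sqrt{C_2}=L+1$. Since $C_2=L(L+1)/2$, this forces $L=1$, a contradiction.

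Now $\Gamma$ is continuous and homogeneous of degree two in $(g_0,g_1,g_2)$. Compactness of the unit sphere gives $\Gamma\ge\gamma_L|g_0|^2$ with $\gamma_L>0$. Thus $D_0+D_1\ge\gamma_L/3$, and Eq.~(\ref{gap}) bounds $v-S$ away from zero.

\emph{Single photons: logarithmic gap (Result 4c).}---For one copy, $k$ has variance $q^2=\eta/\epsilon^2$. Put $X=(k-\langle k\rangle)/q$ and $\tau=q\theta$. Up to a global phase, the copy is $e^{iX\tau}|\sqrt\eta\rangle$. We have $\langle X^2\rangle=1$ and $\langle X^3\rangle=(1+\eta)/\sqrt\eta\ge2$, and $\langle X^8\rangle$ is bounded uniformly for $1/2\le\eta<1$. Below, $c_1,c_2,\dots$ are positive absolute constants, primes denote $\tau$ derivatives, and $a\times b=\mathrm{Im}(a^*b)$.

Let $\psi_\beta(\tau)$ be the amplitudes of a rank-one measurement on this copy. Then
\begin{equation}
\sum_\beta|\psi_\beta^{(m)}|^2=\langle X^{2m}\rangle,\qquad
\sum_\beta\psi_\beta'\times\psi_\beta''=\langle X^3\rangle .
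\label{mom}
\end{equation}
Put $u_\beta=\psi_\beta\times\psi_\beta'/|\psi_\beta|$ and $R=\sum_\beta u_\beta^2$. Since $(|\psi_\beta|')^2+u_\beta^2=|\psi_\beta'|^2$, the Fisher information for $\tau$ is $4(1-R)$ almost everywhere. We first show that the mean $R_I$ of $R$ over any interval $I$ of length $w\le c_1\le1/2$ satisfies
\begin{equation}
R_I\ge c_2w^2 .
\label{window}
\end{equation}

Take $I=[0,w]$ with $w\le1$, and fix $\beta$. Let $a_m=w^m\psi_\beta^{(m)}(0)$ for $m=0,1,2$. Let $U$ be the root mean square of $u_\beta$ on $I$, and let $T=\max_I|\psi_\beta'''|$. The bound $T\le|\psi_\beta'''(0)|+\int_I|\psi_\beta''''|$ and Eq.~(\ref{mom}) show that $\sum_\beta T^2$ is bounded. Put
\[
A_1=|a_1|+|a_2|+w^3T,\qquad A=|a_0|+A_1 .
\]
The quadratic Taylor polynomial $Q$ of $\psi_\beta$ obeys $|\psi_\beta\times\psi_\beta'-Q\times Q'|\le2Aw^2T$ on $I$. Also $|\psi_\beta\times\psi_\beta'|\le A|u_\beta|$. With $z=\tau/w$, the polynomial
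\[
w\,Q\times Q'=a_0\times a_1+(a_0\times a_2)z+(a_1\times a_2)z^2/2
\]
therefore has root mean square at most $wA(U+2w^2T)$ on $0\le z\le1$. Norms on quadratic polynomials are equivalent, so all three cross products are at most $c_3wA(U+w^2T)$ in modulus.

If $|a_0|\le A_1$, we use $A\le2A_1$. Otherwise we use $A\le2|a_0|$ and the identity
\[
(a_1\times a_2)a_0+(a_2\times a_0)a_1+(a_0\times a_1)a_2=0 .
\]
In both cases $|a_1\times a_2|\le2c_3wA_1(U+w^2T)$. Divide by $w^3$ and sum over $\beta$. Since $\sum_\beta U^2=R_I$ and $\sum_\beta(A_1/w)^2$ is bounded, Eq.~(\ref{mom}) and the Cauchy--Schwarz inequality give $2\le c_4(\sqrt{R_I}/w+w)$. This proves Eq.~(\ref{window}) with $c_1=\min(1/2,1/c_4)$.

Now let $\chi_\alpha(\tau)^2$, with $\chi_\alpha\ge0$, be the probability of the record $\alpha$ from the first $j-1$ copies. Its Fisher information is at most $4(j-1)$, so $\sum_\alpha\chi_\alpha'^2\le j$. On any interval $I$ of length $w$,
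\[
\min_I\chi_\alpha^2\ge\frac1{2w}\int_I\chi_\alpha^2-w\int_I\chi_\alpha'^2 .
\]
For $w=c_1/\sqrt j$, this gives $\sum_\alpha\min_I\chi_\alpha^2\ge1/2-w^2j\ge1/4$. Apply Eq.~(\ref{window}) to the measurement chosen after each $\alpha$. The mean of $\sum_\alpha\chi_\alpha^2R_\alpha$ over every such interval, and hence over a full period, is at least $c/j$, with $c=c_2c_1^2/4$. The chain rule for Fisher information then gives
\begin{equation}
\bar F\le4q^2\sum_{j=1}^L\Big(1-\frac cj\Big)\le\frac{4\eta}{\epsilon^2}\,(L-c\ln L).
\end{equation}
Together with Eq.~(\ref{vt}), this proves Eq.~(\ref{log}).

\end{document}
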